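\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\conn}{{\operatorname{conn}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
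\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{alphenum}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}
\newenvironment{romanenum}{\hfill\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\begin{document}
\title{Recovering monodromy groups of abelian varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina showed that two typical Frobenius polynomials of an abelian variety over a number field determine the root datum of its Mumford--Tate group, the outer Galois action on it, and the weights of the natural representation. His hypotheses are the Mumford--Tate conjecture and a compatibility of Frobenius classes. We give a short proof of this theorem. The Weyl group is realized as a Galois group by means of Chebotarev's theorem and Weyl's integration formula; about the $\ell$-adic Galois images we need to know only that each one is open. The roots are then given by a formula, with no appeal to classification: they are the quotients $\pi/s(\pi)\neq 1$, where $\pi$ is a Frobenius eigenvalue and $s$ is a reflection.
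\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $A$ be a nonzero abelian variety over a number field $K\subseteq\CC$, and put $V:=H_1(A(\CC),\QQ)$. The \defi{Mumford--Tate group} of $A$ is a connected reductive group $G\subseteq\GL_V$ over $\QQ$. It is the identity component of the motivic Galois group of $A$, and is written $G_A^\circ$ in \cite{Zyw22}.

For each prime $\ell$, the Tate module of $A$ provides a representation
\[
\rho_\ell\colon\Gal_K\to\GL_V(\QQ_\ell),
\]
whose image has as Zariski closure the \defi{$\ell$-adic monodromy group} $G_\ell$. The subgroup $\rho_\ell^{-1}(G_\ell^\circ(\QQ_\ell))$ cuts out a finite Galois extension $K_A^\conn$ of $K$, which is the same for all $\ell$ by a theorem of Serre \cite[no.~133]{Ser00}. Call a prime $\p$ of $K$ \defi{good} if $A$ has good reduction there. A good prime has a \defi{Frobenius polynomial} $P_\p(x)\in\ZZ[x]$, equal to the characteristic polynomial of $\rho_\ell(\Frob_\p)$ whenever $\p\nmid\ell$.

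Choose, once and for all, a maximal torus $T$ of $G$ over $\QQ$. Let $X$ be its character group, $R\subseteq X$ the set of roots, $W\subseteq\Aut(X)$ the Weyl group, and $\Psi$ the root datum. Let $\Omega\subseteq X$ be the set of weights of $V$. The group $\Gal_\QQ$ acts on $X$ by automorphisms of $\Psi$, and this gives a homomorphism
\[
\mu_G\colon\Gal_\QQ\to\Out(\Psi):=\Aut(\Psi)/W.
\]
Up to isomorphism, the triple $(\Psi,\mu_G,\Omega)$ is independent of $T$.

The purpose of this paper is to give a simple proof of the main theorem of \cite{Zyw22}. Its hypotheses, recalled in \S\ref{SS:conjectures}, are the Mumford--Tate conjecture and the independence of $\ell$ of Frobenius classes in $G$.

\begin{thm}[Zywina]\label{T:main}
Suppose that $A$ satisfies Conjectures~\ref{C:MT} and~\ref{C:Frob}. Let $\q$ and $\p$ range over the primes of $K$ that split completely in $K_A^\conn$. If $\q$ avoids a certain set of density $0$, and $\p$ avoids a set of density $0$ that depends on $\q$, then $P_\q(x)$ and $P_\p(x)$ determine, up to isomorphism,
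\begin{itemize}
\item the root datum $\Psi$,
\item the homomorphism $\mu_G\colon\Gal_\QQ\to\Out(\Psi)$,
\item the set of weights $\Omega$ and the multiplicity in $V$ of each weight.
\end{itemize}
\end{thm}

\begin{remark}
Kisin and Zhou \cite[Theorem~1.1]{KZ} have proved Conjecture~\ref{C:Frob} at all good primes not dividing $2$. Nothing below is affected by discarding finitely many primes. So their theorem, which we do not use, leaves Conjecture~\ref{C:MT} as the only hypothesis, as was anticipated in \cite{Zyw22}.
\end{remark}

\subsection{Splitting fields of Frobenius polynomials}\label{SS:intro Galois}

For a good prime $\p$, write $\calW_\p\subseteq\Qbar^\times$ for the set of zeros of $P_\p(x)$ and $\Phi_\p$ for the group that they generate. For a number field $L$, let $W_L\subseteq\Aut(\Psi)$ be the inverse image of $\mu_G(\Gal_L)$. Thus $W_L=W$ when $\mu_G$ is trivial on $\Gal_L$. The arithmetic content of Theorem~\ref{T:main} lies in the following result, cf.~\cite[Theorem~1.4]{Zyw22}, which we also reprove.

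\begin{thm}\label{T:Galois intro}
Suppose that $A$ satisfies Conjectures~\ref{C:MT} and~\ref{C:Frob}, and let $L\subseteq\Qbar$ be a number field. Outside a set of density $0$, the primes $\p$ of $K$ that split completely in $K_A^\conn$ satisfy $\Gal(L(\calW_\p)/L)\cong W_L$.
\end{thm}

\subsection{Overview of the proof}\label{SS:overview}

A \defi{reflection} of a lattice is an automorphism of order $2$ whose fixed subgroup has corank $1$. Take $\q$ and $\p$ as in Theorem~\ref{T:main}, put $L:=\QQ(\calW_\q)$, and let $H$ be the image of $\Gal_L$ in $\Aut(\Phi_\p)$. We will construct an isomorphism $X\xrightarrow{\sim}\Phi_\p$ with the following properties.
\begin{alphenum}
\item\label{I:weights} It takes $\Omega$ to $\calW_\p$, and the multiplicity of a weight is that of the corresponding zero of $P_\p(x)$.
\item\label{I:mu} The action of $\Gal_\QQ$ on $\Phi_\p$ corresponds to a homomorphism $\Gal_\QQ\to\Aut(\Psi)$ that lifts $\mu_G$.
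\item\label{I:Weyl} It takes $W$ to $H$.
\item\label{I:roots} It takes $R$ to the set
\[
\{\pi/s(\pi) : s\in H\text{ a reflection},\ \pi\in\calW_\p,\ s(\pi)\neq\pi\}.
\]
The coroot of $a=\pi/s(\pi)$ is the homomorphism $a^\vee\colon\Phi_\p\to\ZZ$ given by $z/s(z)=a^{a^\vee(z)}$.
\end{alphenum}
Since $\calW_\p$, $\Phi_\p$ and $H$ are built from the two polynomials alone, this will prove Theorem~\ref{T:main}.

The isomorphism is evaluation at a point of $T(\Qbar)$ in the Frobenius class of $\p$, and \ref{I:weights} and \ref{I:mu} are then formal. Property \ref{I:roots} follows from \ref{I:Weyl} because a reflection that moves a weight of $V$ moves it by exactly one root.

The main point is \ref{I:Weyl}. When $T$ splits over $\QQ_\ell$, a regular element of $G(\QQ_\ell)$ has a \emph{type}, which is a conjugacy class of $W$. The type of $\rho_\ell(\Frob_\p)$ records how a Frobenius element at $\ell$ acts on $\Phi_\p$. The Galois image in $\prod_{i=1}^kG(\QQ_{\ell_i})$ is open, so every $k$-tuple of types is attained by some $\p$. We pick one such witness for each tuple. Using Chebotarev's theorem, we then replace the $\ell_i$ by very large primes at which every witness keeps its types. For these new primes, Weyl's integration formula shows that one witness forces its tuple to occur with at least nearly the expected frequency. Letting $k$ grow gives density $1$.

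\begin{remark}
The statements \ref{I:weights}--\ref{I:Weyl} are Zywina's. His proof has three ingredients that are not needed here.
\begin{romanenum}
\item In \cite[\S5]{Zyw22}, Frobenius classes are lifted to rational points of the quasi-split inner form of $G$ by a theorem of Raghunathan \cite{Rag04}. That construction starts from points of a fixed torus over $\Qbar$, and those points already suffice.
\item In \cite[\S6]{Zyw22}, the Galois groups are found by a sieve in the manner of Chavdarov \cite{Cha97}. It takes its local densities from \cite{Zyw14}, which relies on the description by Serre and Wintenberger of the mod $\ell$ Galois images for all large $\ell$ (\cite[nos.~136--137]{Ser00}, \cite{Win02}). It also uses Serre's theorem on the independence of the $\rho_\ell$ \cite[no.~138]{Ser00}. We replace all of this by Proposition~\ref{P:volume} and the change of primes just described.
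\item In \cite[\S7]{Zyw22}, the roots are singled out among the differences of weights by an algorithm that separates the simple factors, followed by an orbit count for each entry in the list of minuscule representations. We replace this by \ref{I:roots}.
\end{romanenum}
\end{remark}

\begin{remark}
Several other ideas below are borrowed. The proof of Proposition~\ref{P:Frobenius}\ref{P:Frobenius i} is Serre's argument on Frobenius tori \cite[no.~133]{Ser00}; see also \cite{LP97}. Lemma~\ref{L:minuscule} is the known fact that the weights of $V$ are minuscule, cf.~\cite[\S3]{Ser79}. We include proofs of both. The use of openness to prescribe tori at finitely many primes occurs in work of Larsen and Pink \cite{LP92} and of Prasad and Rapinchuk \cite{PR03}; by itself it gives only a positive density. Using fixed Frobenius elements to control the Galois images for varying $\ell$ is in the spirit of Larsen \cite{Lar95}. We have not seen these ideas combined with Weyl's formula to obtain density $1$.
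\end{remark}

\subsection{An example}

Suppose that $\calW_\p=\{\pi_1,\ldots,\pi_n,N(\p)/\pi_1,\ldots,N(\p)/\pi_n\}$, where $\pi_1,\ldots,\pi_n,N(\p)$ is a basis of $\Phi_\p$, and that $H$ is the group of signed permutations with an even number of sign changes. A reflection in $H$ exchanges $\pi_i$ with $\pi_j$ or with $N(\p)/\pi_j$ for some $i\neq j$. By \ref{I:roots}, the roots are $\pi_i/\pi_j$ and $(\pi_i\pi_j/N(\p))^{\pm1}$, a system of type $D_n$. With $n=5$, this is the Jacobian of dimension $10$ studied in \cite[\S1]{Zyw22}. If $H$ is instead the group of all signed permutations, then there are the further roots $(\pi_i^2/N(\p))^{\pm1}$ and the type is $C_n$.

\subsection{Structure of the paper}

The group theory, including the volume bound, is in \S\ref{S:reductive}. The conjectures and the facts we quote about the $\rho_\ell$ are in \S\ref{S:monodromy}. We identify $X$ with $\Phi_\p$ in \S\ref{S:Frobenius}, find the Galois action on it in \S\ref{S:Galois}, and prove the formula for the roots in \S\ref{S:roots}. The two theorems above are deduced in \S\ref{S:main}.

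\subsection{Notation}

We take $\Qbar\subseteq\CC$ and write $\Gal_L:=\Gal(\Qbar/L)$. Densities are natural densities. Character groups are written additively. The usual absolute value of $\QQ_\ell$, extended to $\Qbar_\ell$, is denoted by $|\cdot|_\ell$. We use without comment that the zeros of a nonzero regular function on a connected algebraic group over $\QQ_\ell$ form a set of Haar measure $0$ in its group of $\QQ_\ell$-points.

\section{Reductive groups}\label{S:reductive}

In this section, $G$ may be any connected reductive group over $\QQ$, with $T$, $X$, $R$ and $W$ as in \S\ref{S:intro}. A general reference is \cite{Spr79}. If $n\in N_G(T)$ represents $w\in W$, then $(w\chi)(t)=\chi(n^{-1}tn)$ for $\chi\in X$.

\subsection{Class functions}\label{SS:classes}

Let $G^\sharp$ be the spectrum of the algebra of conjugation invariant regular functions on $G$, and let $\cl\colon G\to G^\sharp$ be the natural map. Restriction identifies this algebra with the algebra of $W$-invariant regular functions on $T$. Over an algebraically closed field, the map $\cl\colon T\to G^\sharp$ is surjective with the $W$-orbits as its fibers, and two semisimple elements of $G$ are conjugate exactly when they have the same image in $G^\sharp$. See \cite[\S3.4]{Ste74}.

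\subsection{Types of \texorpdfstring{$\ell$}{l}-adic tori}

A \defi{marked prime} is a prime $\ell$ for which $T_{\QQ_\ell}$ is split, together with an embedding $\Qbar\subseteq\Qbar_\ell$ and a lift $\sigma_\ell\in\Gal(\Qbar_\ell/\QQ_\ell)$ of the Frobenius automorphism of the residue field. We also write $\sigma_\ell$ for its restriction to $\Qbar$. It acts trivially on $X$, and hence on $W$.

Let $\ell$ be a marked prime and $S$ a maximal torus of $G_{\QQ_\ell}$. Write $S=gTg^{-1}$ with $g\in G(\Qbar_\ell)$. Then $g^{-1}\sigma_\ell(g)$ normalizes $T$ and so gives an element of $W$. The other choices of $g$ are the $gn$ with $n\in N_G(T)(\Qbar_\ell)$, and they give conjugate elements. We call the resulting conjugacy class of $W$ the \defi{type} of $S$.

An element $x\in S(\QQ_\ell)$ is \defi{regular} if $\alpha(x)\neq1$ for all roots $\alpha$ of $S$. In that case $S$ is the only maximal torus containing $x$, and the type of $x$ is defined to be that of $S$. Types are invariant under conjugation by $G(\QQ_\ell)$.

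\begin{lemma}\label{L:types}
Let $\ell$ be a marked prime and $C$ a conjugacy class of $W$.
\begin{romanenum}
\item\label{L:types i} Some maximal torus of $G_{\QQ_\ell}$ has type $C$.
\item\label{L:types ii} If $S$ has type $C$, then $w_S:=[N_G(S)(\QQ_\ell):S(\QQ_\ell)]$ is at most $|W|/|C|$.
\end{romanenum}
\end{lemma}
\begin{proof}
The split pair $(G_{\QQ_\ell},T_{\QQ_\ell})$ is the base change of a Chevalley group scheme $G'$ over $\ZZ$ with a split maximal torus $T'$. The group $N_{G'}(T')(\ZZ)$ is finite and maps onto $W$. Choose an element $n$ of it with image in $C$, and let $F/\QQ_\ell$ be the unramified extension whose degree is the order of $n$. Then $\sigma_\ell^j\mapsto n^j$ is a cocycle of $\Gal(F/\QQ_\ell)$ with values in $G'(\OO_F)$. Since $G'$ is smooth with connected fibers, Lang's theorem and Hensel's lemma give $H^1(\Gal(F/\QQ_\ell),G'(\OO_F))=1$, cf.~\cite[Theorem~6.8]{PR94}. So $n=g^{-1}\sigma_\ell(g)$ for some $g\in G(F)$. The torus $gTg^{-1}$ is stable under $\Gal(F/\QQ_\ell)$ and has type $C$. This proves \ref{L:types i}.

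For \ref{L:types ii}, write $S=gTg^{-1}$ and $n:=g^{-1}\sigma_\ell(g)$. If $u\in N_G(S)(\QQ_\ell)$, then $m:=g^{-1}ug$ normalizes $T$ and satisfies $\sigma_\ell(m)=n^{-1}mn$. As $\sigma_\ell$ acts trivially on $W$, the images of $m$ and $n$ in $W$ commute. Thus $N_G(S)(\QQ_\ell)/S(\QQ_\ell)$ embeds in the centralizer of an element of $C$, a group of order $|W|/|C|$.
\end{proof}

\subsection{Weyl's integration formula}\label{SS:Weyl}

Let $S$ be a maximal torus of $G_{\QQ_\ell}$, and let $O_S$ be the set of $G(\QQ_\ell)$-conjugates of regular elements of $S(\QQ_\ell)$. Put $D(s):=\prod_\alpha|1-\alpha(s)|_\ell$, the product being over the roots of $S$. The set $O_S$ is open, and every measurable $f\geq0$ satisfies
\begin{equation}\label{E:Weyl}
\int_{O_S}f(x)\,dx=\frac{1}{w_S}\int_{S(\QQ_\ell)}D(s)\int_{G(\QQ_\ell)/S(\QQ_\ell)}f(gsg^{-1})\,d\dot g\,ds.
\end{equation}
Here $dx$ and $ds$ are any Haar measures and $d\dot g$ is their quotient, cf.~\cite[Lemma~42]{HC70}. This is the change of variables formula for $(g,s)\mapsto gsg^{-1}$, which for regular $s$ is a $w_S$-to-one local isomorphism with Jacobian $D(s)$.

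\subsection{A volume bound}

Let $\ell_1,\ldots,\ell_k$ be distinct marked primes, and let $\Gamma$ be any compact open subgroup of $\calG:=\prod_iG(\QQ_{\ell_i})$. Give $\calG$ the Haar measure with $\vol(\Gamma)=1$. For a tuple $c=(C_1,\ldots,C_k)$ of conjugacy classes of $W$, define
\[
\Gamma_c:=\{x\in\Gamma : x_i\text{ is regular of type }C_i\text{ for all }i\}.
\]
These sets are pairwise disjoint and stable under conjugation by $\Gamma$. They are open by \S\ref{SS:Weyl}.

\begin{prop}\label{P:volume}
\begin{romanenum}
\item\label{P:volume i} Every $\Gamma_c$ is nonempty.
\item\label{P:volume ii} Let $M\geq1$ be an integer. Suppose that $\Gamma_c$ has an element $x$ such that $|\alpha(x_i)^j-1|_{\ell_i}=1$ for all $i$, all roots $\alpha$ of the maximal torus containing $x_i$, and all $1\leq j<M$. Then
\begin{equation}\label{E:volume}
\vol(\Gamma_c)\geq\Big(1-\frac{k|R|}{M}\Big)\prod_{i=1}^k\frac{|C_i|}{|W|}.
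\end{equation}
\end{romanenum}
\end{prop}
\begin{proof}
A maximal torus has regular $\QQ_\ell$-points arbitrarily close to $1$. So \ref{P:volume i} follows from Lemma~\ref{L:types}\ref{L:types i} and the openness of $\Gamma$.

For \ref{P:volume ii}, let $S_i$ be the maximal torus containing $x_i$. Put $\calS:=\prod_iS_i(\QQ_{\ell_i})$ and $D(s):=\prod_iD(s_i)$. Normalize the Haar measure on $\calS$ so that $\Gamma\cap\calS$ has volume $1$; the image of $\Gamma$ in $\calG/\calS$ then has volume $1$ as well. Apply the product of the formulas \eqref{E:Weyl} for $S_1,\ldots,S_k$ to the indicator function of $\Gamma$. The left side is at most $\vol(\Gamma_c)$, and the inner integral on the right is at least $1$ when $s\in\Gamma\cap\calS$. With Lemma~\ref{L:types}\ref{L:types ii}, this gives
\[
\vol(\Gamma_c)\geq\prod_{i=1}^k\frac{|C_i|}{|W|}\cdot\int_{\Gamma\cap\calS}D(s)\,ds.
\]

Fix $i$ and a root $\alpha$ of $S_i$. On the compact group $\Gamma\cap\calS$, the character $s\mapsto\alpha(s_i)$ takes unit values, so we may reduce it to the residue field. The reduced character sends $x$ to an element of order at least $M$, and its kernel therefore has volume at most $1/M$. Outside the union of these $k|R|$ kernels we have $D(s)=1$. The last integral is thus at least $1-k|R|/M$.
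\end{proof}

\section{The Mumford--Tate group and \texorpdfstring{$\ell$}{l}-adic monodromy}\label{S:monodromy}

\subsection{The two conjectures}\label{SS:conjectures}

The Hodge decomposition $V\otimes\CC=V^{-1,0}\oplus V^{0,-1}$ gives a cocharacter $h\colon\GG_{m,\CC}\to\GL_{V\otimes\CC}$, of weight $1$ on the first summand and weight $0$ on the second. By definition, $G$ is the smallest algebraic subgroup of $\GL_V$ over $\QQ$ whose complex points contain the image of $h$.

\begin{conj}[Mumford--Tate]\label{C:MT}
The groups $G_\ell^\circ$ and $G_{\QQ_\ell}$ are equal for every prime $\ell$.
\end{conj}

\begin{conj}\label{C:Frob}
Every good prime $\p$ of $K_A^\conn$ has a class $F_\p\in G^\sharp(\QQ)$ with $\cl(\rho_\ell(\Frob_\p))=F_\p$ whenever $\p\nmid\ell$.
\end{conj}

\emph{From here to the end of \S\ref{S:Galois}, we assume both conjectures and that $K_A^\conn=K$.}

\subsection{The Galois image}

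We quote two facts about the representations $\rho_\ell$.
\begin{itemize}
\item (Weil) For good $\p\nmid\ell$, the element $\rho_\ell(\Frob_\p)$ is semisimple, and every complex zero of the monic polynomial $P_\p(x)\in\ZZ[x]$ has absolute value $N(\p)^{1/2}$.
\item (Bogomolov \cite{Bog80}) The group $\rho_\ell(\Gal_K)$ is open in $G_\ell(\QQ_\ell)$, which under our assumptions is $G(\QQ_\ell)$.
\end{itemize}

\begin{lemma}\label{L:open}
Let $\ell_1,\ldots,\ell_k$ be distinct primes and put $\rho:=(\rho_{\ell_1},\ldots,\rho_{\ell_k})$. Then $\Gamma:=\rho(\Gal_K)$ is a compact open subgroup of $\prod_iG(\QQ_{\ell_i})$. If $U\subseteq\Gamma$ is open and stable under conjugation, then the set of $\p$ with $\rho(\Frob_\p)\in U$ has lower density at least $\vol(U)$, where $\vol(\Gamma)=1$.
\end{lemma}
\begin{proof}
Put $K':=K(A[\ell_1\cdots\ell_k])$. Each $\rho_{\ell_i}(\Gal_{K'})$ is an open pro-$\ell_i$ subgroup of $G(\QQ_{\ell_i})$. These groups have coprime orders, so $\rho(\Gal_{K'})$ is their full product. Hence $\Gamma$ is open.

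For an open normal subgroup $\Gamma'$ of $\Gamma$, apply Chebotarev's theorem to the set of cosets of $\Gamma'$ contained in $U$. As $\Gamma'$ shrinks, the union of these cosets increases to $U$, and the second claim follows.
\end{proof}

\section{Frobenius elements in a fixed torus}\label{S:Frobenius}

For each good prime $\p$, choose $t_\p\in T(\Qbar)$ with $\cl(t_\p)=F_\p$. Since $F_\p$ is rational, \S\ref{SS:classes} shows that
\begin{equation}\label{E:conjugate}
\rho_\ell(\Frob_\p)\text{ is conjugate to }t_\p\text{ in }G(\Qbar_\ell)
\end{equation}
for every $\ell$ with $\p\nmid\ell$ and every embedding $\Qbar\subseteq\Qbar_\ell$. In particular, if $m_\lambda$ denotes the multiplicity of the weight $\lambda$, then
\begin{equation}\label{E:charpoly}
P_\p(x)=\prod_{\lambda\in\Omega}(x-\lambda(t_\p))^{m_\lambda}.
\end{equation}
The set $\Omega$ generates $X$ because $V$ is faithful. So we have a surjective homomorphism
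\[
e_\p\colon X\to\Phi_\p,\quad\chi\mapsto\chi(t_\p).
\]
Let $\calP$ be the set of good primes for which $e_\p$ is an isomorphism. For $\p\in\calP$, we use $e_\p$ to transport the Galois action on $\Phi_\p$ to a homomorphism
\[
\varphi_\p\colon\Gal_\QQ\to\Aut(X).
\]
Its kernel is $\Gal_{\QQ(\calW_\p)}$.

\begin{prop}\label{P:Frobenius}
\begin{romanenum}
\item\label{P:Frobenius i} The set $\calP$ has density $1$.
\item\label{P:Frobenius ii} For $\p\in\calP$, the homomorphism $\varphi_\p$ takes values in $\Aut(\Psi)$ and lifts $\mu_G$.
\item\label{P:Frobenius iii} Let $\ell$ be a marked prime and take $\p\in\calP$ with $\p\nmid\ell$. Then $\rho_\ell(\Frob_\p)$ is regular, and its type is the class of $\varphi_\p(\sigma_\ell)$. The values at $\rho_\ell(\Frob_\p)$ of the roots of its maximal torus are the $\alpha(t_\p)$ with $\alpha\in R$.
\end{romanenum}
\end{prop}
\begin{proof}
For \ref{P:Frobenius i}, we need only consider good primes $\p$ whose norm is a prime $p$, since these have density $1$. The field $E:=\QQ(\calW_\p)$ is Galois over $\QQ$, of degree dividing $d:=(2\dim A)!$. Each $\pi\in\calW_\p$ is an algebraic integer with $\pi\overline\pi=p$. So if $v$ is a valuation of $E$ with $v(p)=1$, then $v\circ e_\p\colon X\to\QQ$ maps the generating set $\Omega$ into $\frac1d\ZZ\cap[0,1]$. Only finitely many homomorphisms do this. As $\p$ varies, there are therefore only finitely many possibilities for the group
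\[
X_\p:=\bigcap_{v\mid p}\ker(v\circ e_\p).
\]

If $\chi\in X_\p$, then $e_\p(\chi)$ is a unit of $\OO_E$. Its complex absolute values are all equal, by Weil's theorem, and so they are all $1$. By Kronecker's theorem it is a root of unity, and its order divides an integer $b\geq1$ that depends only on $d$. Thus
\[
bX_\p\subseteq\ker e_\p\subseteq X_\p.
\]
It follows that there is a finite set $\Xi\subseteq X-\{0\}$, independent of $\p$, that meets $\ker e_\p$ whenever $\ker e_\p\neq0$. Enlarge $\Xi$ so that it is stable under $W$ and $\Gal_\QQ$. By \S\ref{SS:classes}, the function $t\mapsto\prod_{\chi\in\Xi}(\chi(t)-1)$ extends to a nonzero class function $f$ on $G$. Fix a prime $\ell$. For $\p\nmid\ell$, \eqref{E:conjugate} shows that $f(\rho_\ell(\Frob_\p))\neq0$ implies $\p\in\calP$. The locus $f\neq0$ is open and of full measure in $\rho_\ell(\Gal_K)$, so Lemma~\ref{L:open} gives \ref{P:Frobenius i}.

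For \ref{P:Frobenius ii}, take $\sigma\in\Gal_\QQ$. Since $F_\p$ is rational, we have $\sigma(t_\p)=n^{-1}t_\p n$ with $n$ representing some $w\in W$. For every $\chi\in X$,
\begin{equation}\label{E:transport}
\sigma(\chi(t_\p))=(\sigma\chi)(n^{-1}t_\p n)=(w\sigma\chi)(t_\p).
\end{equation}
So $\varphi_\p(\sigma)$ is the natural action of $\sigma$ on $X$ followed by $w$, which proves \ref{P:Frobenius ii}.

For \ref{P:Frobenius iii}, use \eqref{E:conjugate} to write $x:=\rho_\ell(\Frob_\p)=gt_\p g^{-1}$. The roots of $gTg^{-1}$ take the values $\alpha(t_\p)$ at $x$, and none of these is $1$ because $e_\p$ is injective. So $gTg^{-1}$ is the only maximal torus containing $x$; it is thus defined over $\QQ_\ell$, and $x$ is regular. The equation $\sigma_\ell(x)=x$ reads $\sigma_\ell(t_\p)=n^{-1}t_\p n$ with $n:=g^{-1}\sigma_\ell(g)$. Since $\sigma_\ell$ acts trivially on $X$, the computation \eqref{E:transport} shows that $n$ represents $\varphi_\p(\sigma_\ell)$.
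\end{proof}

\section{The Galois action on Frobenius eigenvalues}\label{S:Galois}

We now determine the image of $\varphi_\p$ for almost all $\p$. The group $W_L$ was defined in \S\ref{SS:intro Galois}.

\begin{thm}\label{T:Galois}
For every number field $L\subseteq\Qbar$, the set of $\p\in\calP$ with $\varphi_\p(\Gal_L)=W_L$ has density $1$.
\end{thm}

\subsection{Proof of Theorem~\ref{T:Galois}}

By Proposition~\ref{P:Frobenius}\ref{P:Frobenius ii}, it is enough to show that $\varphi_\p(\Gal_L)\supseteq W$ for almost all $\p$. For this we may enlarge $L$, so assume that $L$ is Galois over $\QQ$ and splits $T$. Then $\varphi_\p(\Gal_L)\subseteq W$. Moreover, any prime $\ell$ that splits completely in $L$ can be marked, and then $\sigma_\ell\in\Gal_L$.

No proper subgroup of a finite group meets every conjugacy class (Jordan's lemma). So we fix a conjugacy class $C$ of $W$ and prove that
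\[
\calP_C:=\{\p\in\calP:\varphi_\p(\Gal_L)\cap C\neq\emptyset\}
\]
has density $1$. Fix integers $k,M\geq1$, and let $c=(C_1,\ldots,C_k)$ range over the $k$-tuples of conjugacy classes of $W$.

\subsubsection{One witness for each tuple}
Take any $k$ distinct marked primes that split completely in $L$, and let $\tau_1,\ldots,\tau_k\in\Gal_L$ be their Frobenius elements. By Proposition~\ref{P:volume}\ref{P:volume i} and Lemma~\ref{L:open}, for each $c$ the primes $\p$ whose Frobenius has types $C_1,\ldots,C_k$ at these $k$ primes form a set of positive lower density. This set meets $\calP$, which has density $1$. Proposition~\ref{P:Frobenius}\ref{P:Frobenius iii} now provides a prime $\p_c\in\calP$ with
\begin{equation}\label{E:witness}
\varphi_{\p_c}(\tau_i)\in C_i\qquad(1\leq i\leq k).
\end{equation}

\subsubsection{Changing the primes}
Let $E$ be the field generated over $L$ by all the sets $\calW_{\p_c}$; it is finite and Galois over $\QQ$. By Chebotarev's theorem, for each $i$ there are infinitely many primes $\ell_i$, unramified in $E$, lying under a prime of $E$ whose Frobenius automorphism is $\tau_i|_E$. Such an $\ell_i$ splits completely in $L$. Mark it using an embedding that induces this prime of $E$, so that $\sigma_{\ell_i}|_E=\tau_i|_E$. Since $\varphi_{\p_c}$ factors through $\Gal(E/\QQ)$, \eqref{E:witness} gives $\varphi_{\p_c}(\sigma_{\ell_i})\in C_i$ for all $c$ and $i$.

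Because the $\p_c$ lie in $\calP$, the finitely many numbers
\[
\alpha(t_{\p_c})^j-1\qquad(\alpha\in R,\ 1\leq j<M,\ \text{all }c)
\]
are nonzero elements of $E$. Choose $\ell_1,\ldots,\ell_k$ as above, distinct and so large that they are prime to every $\p_c$ and that these numbers are units at all primes over them.

Let $\rho$ and $\Gamma$ be as in Lemma~\ref{L:open} for these primes. By Proposition~\ref{P:Frobenius}\ref{P:Frobenius iii}, the element $\rho(\Frob_{\p_c})$ lies in $\Gamma_c$ and satisfies the hypothesis of Proposition~\ref{P:volume}\ref{P:volume ii}. Hence the bound \eqref{E:volume} holds for \emph{every} tuple $c$.

\subsubsection{Summing the volumes}
Let $U$ be the union of the disjoint open sets $\Gamma_c$ for which some entry of $c$ equals $C$. Summing \eqref{E:volume} over these tuples gives
\begin{equation}\label{E:sum}
\vol(U)\geq\Big(1-\frac{k|R|}{M}\Big)\Big(1-\Big(1-\frac{|C|}{|W|}\Big)^k\Big).
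\end{equation}
Suppose that $\p\in\calP$ divides no $\ell_i$ and that $\rho(\Frob_\p)\in U$. Then $\varphi_\p(\sigma_{\ell_i})\in C$ for some $i$ by Proposition~\ref{P:Frobenius}\ref{P:Frobenius iii}, and so $\p\in\calP_C$. By Lemma~\ref{L:open} and Proposition~\ref{P:Frobenius}\ref{P:Frobenius i}, the lower density of $\calP_C$ is at least the right side of \eqref{E:sum}. The set $\calP_C$ depends on neither $k$ nor $M$. Letting $M\to\infty$ and then $k\to\infty$, we conclude that it has density $1$. \qed

\section{Roots and reflections}\label{S:roots}

This section uses only the definition of $G$ and is unconditional. For $\alpha\in R$, let $s_\alpha\in W$ be the reflection $\chi\mapsto\chi-\ang{\chi,\alpha^\vee}\alpha$.

\begin{prop}\label{P:roots}
We have
\[
R=\{\lambda-s\lambda : s\in W\text{ a reflection},\ \lambda\in\Omega,\ s\lambda\neq\lambda\}.
\]
If $\alpha=\lambda-s\lambda$ is written in this way, then $\chi-s\chi=\ang{\chi,\alpha^\vee}\alpha$ for all $\chi\in X$.
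\end{prop}

\begin{lemma}\label{L:minuscule}
We have $\ang{\lambda,\alpha^\vee}\in\{0,\pm1\}$ for all $\lambda\in\Omega$ and $\alpha\in R$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of cocharacters $\nu$ of $T$ with $\ang{\lambda,\nu}\in\{0,1\}$ for all $\lambda\in\Omega$. It is stable under $W$ and $\Gal_\QQ$, and it contains a $G(\CC)$-conjugate of $h$. Let $R_0$ be the set of roots orthogonal to $Y$. We claim that $R_0$ is empty.

If $\alpha\in R_0$ and $\beta\in R$, then $\ang{\alpha,\beta^\vee}\beta=\alpha-s_\beta\alpha$ is orthogonal to $Y$. So either $\ang{\alpha,\beta^\vee}=0$ or $\beta\in R_0$. Thus $R_0$ is a $\Gal_\QQ$-stable union of irreducible components of $R$. It is therefore the root system of a direct factor $G_0$, defined over $\QQ$, of the adjoint group of $G$. The image of $T$ in $G_0$ has character group generated by $R_0$, so the surjection $G\to G_0$ kills every $\nu\in Y$, and hence kills $h$. By the minimality of $G$, its kernel is all of $G$. So $G_0=1$, which proves the claim.

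Given $\alpha\in R$, we may now choose $\nu\in Y$ with $\ang{\alpha,\nu}\neq0$. Both $\lambda$ and $s_\alpha\lambda$ lie in $\Omega$, so
\[
\ang{\lambda,\alpha^\vee}\ang{\alpha,\nu}=\ang{\lambda,\nu}-\ang{s_\alpha\lambda,\nu}\in\{0,\pm1\}.
\]
The lemma follows since the two factors on the left are integers.
\end{proof}

\subsection{Proof of Proposition~\ref{P:roots}}

Every reflection in $W$ is $s_\alpha=s_{-\alpha}$ for some root $\alpha$, cf.~\cite[\S1.14]{Hum90}. It thus suffices to show that the nonzero differences $\lambda-s_\alpha\lambda$, with $\lambda\in\Omega$, are exactly $\alpha$ and $-\alpha$. Lemma~\ref{L:minuscule} shows that there are no others. Some difference is nonzero because $\Omega$ generates $X$, and replacing $\lambda$ by $s_\alpha\lambda$ changes its sign. \qed

\section{Recovering the root datum}\label{S:main}

We keep Conjectures~\ref{C:MT} and~\ref{C:Frob}, but no longer assume that $K_A^\conn=K$.

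\subsection{Reduction to connected monodromy}

Extending scalars to $K_A^\conn$ changes neither $G\subseteq\GL_V$ nor the two conjectures. Above each good prime of $K$ that splits completely in $K_A^\conn$, choose one prime of $K_A^\conn$. The two primes have the same residue field, hence the same norm and the same Frobenius polynomial. This assignment is injective and preserves norms, so by the prime ideal theorem the inverse image of a set of density $0$ has density $0$. We may therefore assume that $K_A^\conn=K$ in proving Theorems~\ref{T:main} and~\ref{T:Galois intro}.

Theorem~\ref{T:Galois intro} now follows from Theorem~\ref{T:Galois}, since $\Gal(L(\calW_\p)/L)\cong\varphi_\p(\Gal_L)$ for $\p\in\calP$.

\subsection{Proof of Theorem~\ref{T:main}}

Take any $\q$ in the set $\calP$, which has density $1$, and put $L:=\QQ(\calW_\q)$. The homomorphism $\varphi_\q$ is trivial on $\Gal_L$ and lifts $\mu_G$, so $W_L=W$. By Theorem~\ref{T:Galois}, all $\p$ outside a set of density $0$, depending on $\q$, lie in $\calP$ and satisfy $\varphi_\p(\Gal_L)=W$.

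For such a prime $\p$, the isomorphism $e_\p\colon X\xrightarrow{\sim}\Phi_\p$ has the four properties listed in \S\ref{SS:overview}. Property \ref{I:weights} is \eqref{E:charpoly}, property \ref{I:mu} is Proposition~\ref{P:Frobenius}\ref{P:Frobenius ii}, and property \ref{I:Weyl} is the equality $\varphi_\p(\Gal_L)=W$. Given \ref{I:weights} and \ref{I:Weyl}, property \ref{I:roots} is Proposition~\ref{P:roots} written multiplicatively. These properties express $\Psi$, $\mu_G$, and the weights with their multiplicities in terms of $P_\q(x)$ and $P_\p(x)$, by a rule that does not depend on $A$. \qed

\begin{thebibliography}{Hum90}

\bibitem[Bog80]{Bog80} F.~A. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A701--A703.

\bibitem[Cha97]{Cha97} N.~Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. \textbf{87} (1997), 151--180.

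\bibitem[HC70]{HC70} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups}, notes by G.~van Dijk, Lecture Notes in Math. 162, Springer, 1970.

\bibitem[Hum90]{Hum90} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[KZ]{KZ} M.~Kisin and R.~Zhou, \emph{Independence of $\ell$ for Frobenius conjugacy classes attached to abelian varieties}, arXiv:2103.09945.

\bibitem[Lar95]{Lar95} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. \textbf{80} (1995), 601--630.

\bibitem[LP92]{LP92} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992), 603--636.

\bibitem[LP97]{LP97} M.~Larsen and R.~Pink, \emph{A connectedness criterion for $\ell$-adic Galois representations}, Israel J. Math. \textbf{97} (1997), 1--10.

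\bibitem[PR94]{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PR03]{PR03} G.~Prasad and A.~Rapinchuk, \emph{Existence of irreducible $\mathbb R$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. \textbf{10} (2003), 21--32.

\bibitem[Rag04]{Rag04} M.~S. Raghunathan, \emph{Tori in quasi-split groups}, J. Ramanujan Math. Soc. \textbf{19} (2004), 281--287.

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque \textbf{65} (1979), 155--188.

\bibitem[Ser00]{Ser00} J.-P. Serre, \emph{{\OE}uvres. Collected papers IV, 1985--1998}, Springer, 2000.

\bibitem[Spr79]{Spr79} T.~A. Springer, \emph{Reductive groups}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 3--27.

\bibitem[Ste74]{Ste74} R.~Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in Math. 366, Springer, 1974.

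\bibitem[Win02]{Win02} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\bibitem[Zyw14]{Zyw14} D.~Zywina, \emph{The splitting of reductions of an abelian variety}, Int. Math. Res. Not. IMRN (2014), no.~18, 5042--5083.

\bibitem[Zyw22]{Zyw22} D.~Zywina, \emph{Determining monodromy groups of abelian varieties}, Res. Number Theory \textbf{8} (2022). Numbering refers to arXiv:2009.07441.

\end{thebibliography}

\end{document}
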